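\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\grint{\mathrm{G}}
\def\Fcal{\mathcal{F}}
\def\Scal{\mathcal{S}}
\def\Id{\mathrm{Id}}
\def\hau{\mathcal{H}}
\def\leb{\mathcal{L}}
\def\netm{\mathcal{M}}
\def\gauge{\mathfrak{D}}
\def\dist{\mathrm{d}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem*{nota}{Notation}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof of a large intersection property]{A short proof of the
large intersection property for approximation by affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Durand states that the points approximated at a suitable rate by
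a family of affine subspaces form a set with large intersection. We give a
short proof that uses only Lebesgue's differentiation theorem, Baire's
category theorem and an elementary volume estimate. It needs neither the
transversality condition nor the auxiliary gauge function of the original
statement, and it also yields the mass transference principle for linear forms.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Many sets in metric number theory consist of the points that lie close to
infinitely many members of a denumerable family of $k$-dimensional affine
subspaces $P_i$ of $\R^d$. Given radii $r_i>0$, such a set is written
\begin{equation}\label{defF}
\Fcal=\left\{x\in\R^d \:\bigl|\: \dist(x,P_i)<r_i
\text{ for infinitely many } i\in I\right\}.
\end{equation}
The model case is the set of reals $x$ such that $|x-p/q|<\phi(q)$ has
infinitely many solutions $(p,q)\in\Z\times\N$. Its Lebesgue measure was
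studied by Khintchine~\cite{Kh}, and its Hausdorff measures by
Jarn\'ik~\cite{Ja}. The relevant gauge functions are the following.

\begin{nota}
Let $\gauge_d$ consist of the locally bounded functions
$g:[0,\infty)\to[0,\infty)$ with $g(0)=0$ such that, near zero, $g$ is
continuous and nondecreasing and $r\mapsto g(r)/r^d$ is positive and
nonincreasing. The relation $g\prec h$ means that $g/h$ tends monotonically
to infinity at zero, and $\Id$ is the identity function.
\end{nota}

It is now understood that results of Jarn\'ik's type follow from results of
Khintchine's type. Let $h\in\gauge_{d-k}$, let $V\subseteq\R^d$ be open, and
suppose that
\begin{equation}\label{H}\tag{H}
\text{for almost every } x\in V,\qquad
\dist(x,P_i)<h(r_i)^{\frac1{d-k}}\quad\text{for infinitely many } i\in I.
\end{equation}
Then $\Fcal$ has maximal Hausdorff measure in $V$ for the gauge $f=\Id^kh$.
For $k=0$, this is the mass transference principle of V.~Beresnevich and
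S.~Velani~\cite{BV1}. They treated $k\geq1$ in~\cite{BV2} under a
transversality condition, which D.~Allen and Beresnevich~\cite{ABe} removed.
Allen and S.~Baker~\cite{ABa} went on to replace the subspaces by more general
sets.

A parallel theory concerns the sets with large intersection of
K.~Falconer~\cite{Fa}. A.~Durand~\cite{D1} refined Falconer's classes into
classes $\grint^g(V)$, which are closed under countable intersections, and he
proved that~\eqref{H} implies $\Fcal\in\grint^f(V)$ when $k=0$. The main
theorem of~\cite{D2} reaches the same conclusion for every $k$, assuming
transversality and a slightly stronger form of~\eqref{H}. Its proof applies
the case $k=0$ in parallel slices, reassembles the slices by means of a lemma
on net measures, and draws on several further results of~\cite{D1}.

Simpler approaches to transference have appeared since. M.~Hussain and
D.~Simmons~\cite{HS} reproved the principle of~\cite{BV1} with a covering
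lemma and a streamlined recursive construction of a measure.
S.~Eriksson-Bique~\cite{EB} derived it from a lower bound on the Hausdorff
content of limsup sets. T.~Persson~\cite{Pe} obtained large intersection
properties for power gauges from Riesz energies and Falconer's theory. The
closest work is that of Y.~He~\cite[Section~2]{He}, who bounds the
$f$-content of a limsup set from below in every ball, up to a constant factor,
in a setting that includes that of~\cite{ABa}. To arrive at Durand's classes
along this route, one combines He's transference theorem from balls to open
sets, his reduction of neighborhoods of subspaces to that theorem, and the
lemmas of~\cite{D1} that remove the constant factor.

In this paper, we replace all these steps by one qualitative statement:
\emph{under~\eqref{H}, small cubes $\lambda_p$ that cover $\Fcal\cap V$ and
satisfy $\sum_p f(|\lambda_p|)<\infty$ must cover almost all of $V$.} The
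reason is that, near a typical uncovered point, Lebesgue's differentiation
theorem leaves too few cubes to cover the $r_i$-neighborhood of $P_i$. If the
uncovered set had positive measure, Baire's theorem would then produce an
uncovered point of $\Fcal$. The argument treats all values of $k$ at once. It
involves no Cantor set, no mass distribution on $\Fcal$, no slicing and no
property of $\grint^g(V)$ other than its definition. Covering lemmas enter
only through the textbook proof of the differentiation theorem.

Our contribution is this proof. It weakens the hypotheses of~\cite{D2}, but
that much can also be extracted from~\cite{He}. Working with covers rather
than with a measure on the limsup set is in the spirit of~\cite{EB}. The volume
computation in Lemma~\ref{slab} is the familiar one behind the local scaling
property of~\cite{ABa}. The last step of the proof is the known fact that sets
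of full Lebesgue measure have full net measure, see~\cite{D1,D3}, and we
reprove it.

Section~\ref{largeint} contains the definitions and Section~\ref{affine} the
statements. Sections~\ref{dioph} and~\ref{dyn} show how two applications
from~\cite{D2} become shorter. The proof of the main theorem occupies
Section~\ref{secproof}, which does not depend on these applications.

\section{Net measures and large intersection properties}\label{largeint}

Fix any norm on $\R^d$ and an integer $c\geq2$. Distances, open balls $B(x,r)$
and diameters $|E|$ refer to this norm, and $|\emptyset|=0$. We write
$a\lesssim b$ if $a\leq Cb$ for a constant $C$ that depends only on $d$ and
the norm. Lebesgue measure $\leb$ is normalized so that
$\leb(\lambda)=|\lambda|^d$ for every cube $\lambda$ with sides parallel to
the axes.

For $g\in\gauge_d$, the Hausdorff measure $\hau^g(E)$ is the limit, as
$\delta\to0$, of the infimum of $\sum_p g(|E_p|)$ over the countable covers of
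$E$ by sets $E_p$ of diameter less than $\delta$.

Let $\Lambda_c$ be the family of $c$-adic cubes $c^{-j}(a+[0,1)^d)$, where
$j\in\Z$ and $a\in\Z^d$. Any two of them are disjoint or nested. Let $\eps_g$
be the supremum of the $\eps\in(0,1]$ such that $g$ is nondecreasing and
$r\mapsto g(r)/r^d$ is nonincreasing on $(0,\eps]$. The outer net measure of
a set $E\subseteq\R^d$ is
\[
\netm^g_\infty(E)=\inf\Bigl\{\sum_{p\geq1} g(|\lambda_p|) \:\Bigl|\:
E\subseteq\bigcup_{p\geq1}\lambda_p,\quad
\lambda_p\in\Lambda_c\cup\{\emptyset\},\quad |\lambda_p|<\eps_g\Bigr\}.
\]

\begin{df}[\cite{D1}]\label{defclass}
Let $f\in\gauge_d$ and let $V\subseteq\R^d$ be nonempty and open. A
$G_\delta$-set $F\subseteq\R^d$ belongs to $\grint^f(V)$ if
$\netm^g_\infty(F\cap U)=\netm^g_\infty(U)$ whenever $U\subseteq V$ is open,
$g\in\gauge_d$ and $g\prec f$.
\end{df}

These classes do not depend on $c$ or on the norm~\cite[Proposition~13]{D1}.
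We use this fact only to choose convenient norms in Sections~\ref{dioph}
and~\ref{dyn}.

The proof of the main theorem quotes just two results, see for
instance~\cite[Chapters~5 and~7]{Ru}. \emph{Lebesgue's differentiation
theorem} states that if $w$ is integrable on $\R^d$ then, for almost every
$x$, the mean of $w$ over $B(x,r)$ tends to $w(x)$ as $r\to0$. \emph{Baire's
theorem} states that in a complete metric space, a countable intersection of
dense $G_\delta$-sets is dense.

\section{Approximation by affine subspaces}\label{affine}

Let $k\in\{0,\ldots,d-1\}$ and let $I$ be denumerable. As in~\cite{D2}, a
family $(P_i,r_i)_{i\in I}$ of $k$-dimensional affine subspaces of $\R^d$ and
positive reals belongs to $\Scal_d^k(I)$ if $\sup_i r_i<\infty$ and if, for
every ball $B$ and every $\delta>0$,
\begin{equation}\label{locfin}
\#\{i\in I \:|\: P_i\cap B\neq\emptyset \text{ and } r_i>\delta\}<\infty.
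\end{equation}
In this section and in Section~\ref{secproof}, we fix such a family, a gauge
$h\in\gauge_{d-k}$ and a nonempty open set $V\subseteq\R^d$. The set $\Fcal$
is given by~\eqref{defF}, and $f=\Id^kh\in\gauge_d$. The result to be proved
is~\cite[Theorem~4]{D2}.

\begin{thm}[Durand]\label{durand}
The set $\Fcal$ belongs to $\grint^f(V)$ provided that:
\begin{enumerate}
\item[(A)] some affine subspace $T$ of dimension $d-k$ meets every $P_i$, and
the sets $\{x\in T \:|\: \dist(x,P_i)<1\}$ have uniformly bounded diameters;
\item[(B)] condition~\eqref{H} holds with $h$ replaced by some
$\underline h\in\gauge_{d-k}$ such that $h\prec\underline h$.
\end{enumerate}
\end{thm}

We establish it in the following stronger form.

\begin{thm}\label{main}
Assume~\eqref{H}. Then, for every open set $U\subseteq V$ and every
$g\in\gauge_d$ such that $f={\rm O}(g)$ at zero,
\[
\netm^g_\infty(\Fcal\cap U)=\netm^g_\infty(U).
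\]
In particular, $\Fcal$ belongs to $\grint^f(V)$.
\end{thm}

\begin{rem}\label{germ}
For $x\in\R^d$, let $I(x)$ be the set of indices $i$ with
$\dist(x,P_i)<h(r_i)^{1/(d-k)}$. The numbers $h(r_i)$ are bounded, so the
subspaces $P_i$ with $i\in I(x)$ all meet one ball. If $I(x)$ is infinite,
then~\eqref{locfin} shows that $r_i\to0$ along $I(x)$. Hence~\eqref{H} is
preserved when the gauge is replaced by one that is at least as large near
zero. In particular, (B) implies~\eqref{H}, so Theorem~\ref{main} implies
Theorem~\ref{durand}.
\end{rem}

\begin{rem}
In~\cite{D2}, gauges are specified only near zero. By Remark~\ref{germ}, all
locally bounded extensions lead to the same hypothesis. Some such convention
is implicit in~\cite{D2}: if $P_i=\{i\}\subseteq\R$, $r_i=2-1/i$ and
$\underline h(r_i)=2i$ were allowed, then (A) and (B) would hold with $\Fcal$
empty.
\end{rem}

Theorem~\ref{main} is derived from the next statement. Both are proved in
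Section~\ref{secproof}.

\begin{prp}\label{cover}
Assume~\eqref{H} and let $U\subseteq V$ be open. Let $(\lambda_p)_{p\geq1}$ be
a sequence in $\Lambda_c\cup\{\emptyset\}$ with $|\lambda_p|\to0$ and
$\sum_pf(|\lambda_p|)<\infty$. If the sets $\lambda_p$ cover $\Fcal\cap U$,
then they cover almost all of $U$.
\end{prp}

The same proposition gives the mass transference principles
of~\cite{BV1,BV2,ABe} in $\R^d$, in the following form.

\begin{cor}\label{mtp}
Under~\eqref{H}, we have $\hau^f(\Fcal\cap U)=\hau^f(U)$ for every open set
$U\subseteq V$.
\end{cor}

\begin{proof}
If $f={\rm O}(\Id^d)$ at zero, apply Theorem~\ref{main} to bounded open sets
with $g=\Id^d$, for which $\netm^g_\infty$ is outer Lebesgue measure. This
shows that $U\setminus\Fcal$ is Lebesgue null, hence $\hau^f$-null.

Otherwise, $f(r)/r^d\to\infty$ as $r\to0$. Suppose that $U\neq\emptyset$ and
$\hau^f(\Fcal\cap U)<\infty$. A set of diameter $\rho>0$ is covered by a
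bounded number of $c$-adic cubes of diameter at most $\rho$, and a point by an
arbitrarily small one. So there is an $M<\infty$ such that, for every small
$\delta>0$, the set $\Fcal\cap U$ has a $c$-adic cover with
$|\lambda_p|\leq\delta$ and $\sum_pf(|\lambda_p|)\leq M$.
Proposition~\ref{cover} gives
$\leb(U)\leq\sum_p|\lambda_p|^d\leq M\delta^d/f(\delta)$, which is absurd as
$\delta\to0$.
\end{proof}

\section{An application to Diophantine approximation}\label{dioph}

For integers $m,n\geq1$ and a nonnegative sequence $\phi$, let
$\Gamma_{m,n,\phi}$ be the set of points $(x_1,\ldots,x_m)\in(\R^n)^m$ such
that
\begin{equation}\label{groshev}
\max_{1\leq j\leq m}\frac{|q\cdot x_j-p_j|}{\|q\|_\infty}<\phi(\|q\|_\infty)
\end{equation}
for infinitely many $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$. The
Khintchine--Groshev theorem asserts that this set has full Lebesgue measure if
$\phi$ is eventually positive and nonincreasing and
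$\sum_Q\phi(Q)^mQ^{m+n-1}=\infty$. For this form of the theorem,
see~\cite{DS} when $mn=1$ and~\cite{BV3} when $mn>1$. The divergence part
of~\cite[Corollary~3]{D2} now follows without splitting the subspaces into
transverse subfamilies.

\begin{cor}
Let $\phi$ be a positive nonincreasing sequence tending to zero, and let
$h\in\gauge_m$ satisfy $\sum_Qh(\phi(Q))Q^{m+n-1}=\infty$. Then
$\Gamma_{m,n,\phi}\in\grint^{\Id^{m(n-1)}h}(\R^{mn})$.
\end{cor}

\begin{proof}
For the norm $\max_j\|x_j\|_1$, the left-hand side of~\eqref{groshev} is the
distance to the subspace of codimension $m$ with equations $q\cdot x_j=p_j$.
These subspaces and the bounded radii $\phi(\|q\|_\infty)$
satisfy~\eqref{locfin}. Condition~\eqref{H} is the Khintchine--Groshev theorem
for the sequence $(h\circ\phi)^{1/m}$, so Theorem~\ref{main} applies.
\end{proof}

\section{An application to dynamical systems}\label{dyn}

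Let $n\geq2$ and $\nu>n-1$. In the perturbation theory of Hamiltonian systems,
the frequencies that violate Siegel's condition with exponent $\nu$ form the
$G_\delta$-set
\[
R_{n,\nu}=\Bigl\{\omega\in\R^n \:\Bigl|\:
\inf_{q\in\Z^n\setminus\{0\}}\|q\|_1^\nu\,|q\cdot\omega|=0\Bigr\}.
\]
The divergence part of~\cite[Theorem~9]{D2} is obtained there by a second
slicing argument. Since (A) is no longer required, we can work directly with
the hyperplanes $q^\perp$.

\begin{cor}
Let $h\in\gauge_1$ satisfy $\sum_{j\geq1}h(j^{-(\nu+1)/n})=\infty$. Then
$R_{n,\nu}$ belongs to $\grint^{\Id^{n-1}h}(\R^n)$ and has infinite
$\hau^{\Id^{n-1}h}$-measure in every nonempty open set.
\end{cor}

\begin{proof}
Grouping the terms with $Q^n\leq j<(Q+1)^n$ shows that
$\sum_QQ^{n-1}h(Q^{-\nu-1})$ diverges. Choose $\eta_Q\in(0,1]$ decreasing to
zero so slowly that the series still diverges with the weights $\eta_Q$, and
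put $\phi(Q)=\eta_QQ^{-\nu-1}$. Since $h(\eta_Qr)\geq\eta_Qh(r)$ for small
$r$, the series $\sum_QQ^{n-1}h(\phi(Q))$ diverges.

For $q\in\Z^n\setminus\{0\}$, let $P_q=q^\perp$ and $r_q=\phi(\|q\|_\infty)$.
In the $\ell^1$-norm, $\dist(\omega,P_q)=|q\cdot\omega|/\|q\|_\infty$, so the
corresponding set $\Fcal$ is contained in $R_{n,\nu}$. As $\nu>n-1$, the
divergence assumption forces $h(r)/r\to\infty$ at zero, so nonempty open sets
have infinite $\hau^{\Id^{n-1}h}$-measure. By Theorem~\ref{main} and
Corollary~\ref{mtp}, it remains to verify~\eqref{H} in $\R^n$.

Fix $N\in\N$ and let $\phi_N(Q)=h(\phi(nNQ))/N$. By monotonicity,
$\sum_QQ^{n-1}\phi_N(Q)$ diverges. Thus almost every $y\in[-N,N]^{n-1}$ lies
in $\Gamma_{1,n-1,\phi_N}$, that is, $|q'\cdot y-p|<Q\phi_N(Q)$ for infinitely
many $(p,q')$, where $Q=\|q'\|_\infty$. When $Q$ is large, the vector
$q=(q',-p)$ satisfies $Q\leq\|q\|_\infty\leq nNQ$, and for $0<|t|\leq N$ we get
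\[
\dist((ty,t),P_q)<N\phi_N(Q)\leq h(r_q).
\]
As $N$ is arbitrary, Fubini's theorem yields~\eqref{H}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}

We first normalize the gauge. Fix $\eps\in(0,\eps_h)$, multiply $h$ by a
constant at least one so that $h(\eps)\geq\eps^{d-k}$, and redefine $h(r)$ as
$h(\eps)(r/\eps)^{d-k}$ for $r>\eps$. By Remark~\ref{germ}, this
preserves~\eqref{H}. Near zero, $f$ is only multiplied by a constant, so
nothing else changes in Theorem~\ref{main} or Proposition~\ref{cover}. Now, on
all of $(0,\infty)$, the function $h$ is nondecreasing and $h(r)/r^{d-k}$ is
nonincreasing and at least one. Hence, for all $r,\rho>0$,
\begin{equation}\label{normal}
h(r)\geq r^{d-k}
\qquad\text{and}\qquad
\frac{\min(\rho,r)^{d-k}}{r^{d-k}}\leq\frac{h(\rho)}{h(r)}.
\end{equation}

The only geometric estimate concerns the proportion of a slab that one cube
can cover.

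\begin{lem}\label{slab}
Let $P$ be a $k$-dimensional affine subspace, let $r>0$ and
$R=h(r)^{1/(d-k)}$, and suppose that $\dist(x,P)<R$. Then the set
$S=\{y\in B(x,2R) \:|\: \dist(y,P)<r\}$ has positive measure and, for every
$\lambda\in\Lambda_c$,
\begin{equation}\label{slabeq}
\frac{\leb(\lambda\cap S)}{\leb(S)}\lesssim
\frac{f(|\lambda|)}{|\lambda|^d}\cdot\frac{\leb(\lambda\cap B(x,3R))}{R^d}.
\end{equation}
\end{lem}

\begin{proof}
Let $\vec P$ be the direction of $P$, let $\vec P^\perp$ be its Euclidean
orthogonal complement, and pick $z\in P\cap B(x,R)$. As $r\leq R$, the set $S$
contains every point $z+u+v$ with $u\in\vec P$, $\|u\|<R/2$ and
$v\in\vec P^\perp$, $\|v\|<r/2$. So $\leb(S)\gtrsim R^kr^{d-k}$.

Put $\rho=|\lambda|$. We may assume that $\lambda$ contains a point $y\in S$.
If $\rho>R$, the homothety with center $y$ and ratio $R/\rho$ maps $\lambda$
onto a cube of measure $R^d$ contained in $\lambda\cap B(x,3R)$. Since
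$f(\rho)\geq\rho^d$, the right-hand side of~\eqref{slabeq} is then at least
one, and we are done.

If $\rho\leq R$, then $\lambda\subseteq B(x,3R)$ and the right-hand side
equals $f(\rho)/R^d$. The orthogonal projections of $\lambda\cap S$ onto
$\vec P$ and $\vec P^\perp$ have diameters $\lesssim\rho$ and
$\lesssim\min(\rho,r)$ respectively. By~\eqref{normal},
\[
\frac{\leb(\lambda\cap S)}{\leb(S)}\lesssim
\frac{\rho^k\min(\rho,r)^{d-k}}{R^kr^{d-k}}\leq
\frac{\rho^kh(\rho)}{R^kh(r)}=\frac{f(\rho)}{R^d}.\qedhere
\]
\end{proof}

From now on, we identify $I$ with $\N$ and discard the empty members of any
cover. The set $\Fcal$ is a $G_\delta$-set, being the intersection of the open
sets
\[
G_n=\bigcup_{i\geq n}\{y\in\R^d \:|\: \dist(y,P_i)<r_i\},\qquad n\in\N.
\]

\begin{proof}[Proof of Proposition~\ref{cover}]
Suppose that $A=U\setminus\bigcup_p\lambda_p$ has positive measure, and let
$X$ be the support of the restriction of $\leb$ to $A$. Thus $X$ is closed and
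nonempty, $\leb(A\setminus X)=0$, and an open set $O$ meets $X$ if and only if
$\leb(A\cap O)>0$. In particular, $A\cap X$ is dense in $X$. It is also a
$G_\delta$-set, because each $\lambda_p$ is a countable union of closed sets.
We claim that every $G_n\cap X$ is dense in $X$ as well. Baire's theorem in
$X$ then gives a point of $A\cap\Fcal$, contrary to the assumption that the
cubes cover $\Fcal\cap U$.

To prove the claim, consider the function
\[
w=\sum_p\frac{f(|\lambda_p|)}{|\lambda_p|^d}\,\mathbf 1_{\lambda_p}.
\]
It vanishes on $A$, and its integral is $\sum_pf(|\lambda_p|)<\infty$. Let
$n\in\N$ and let $O$ be an open set that meets $X$. Since $\leb(A\cap O)>0$,
condition~\eqref{H} and Lebesgue's differentiation theorem provide a point
$x\in A\cap O$ such that $I(x)$ is infinite and the mean of $w$ over $B(x,R)$
tends to zero with $R$.

Let $i\to\infty$ along $I(x)$. By Remark~\ref{germ}, $R_i=h(r_i)^{1/(d-k)}$
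tends to zero. Put $S_i=\{y\in B(x,2R_i) \:|\: \dist(y,P_i)<r_i\}$.
Summing~\eqref{slabeq} over the cubes $\lambda_p$ gives
\[
\frac{\leb\bigl(S_i\cap\bigcup_p\lambda_p\bigr)}{\leb(S_i)}\lesssim
\frac1{R_i^d}\int_{B(x,3R_i)}w\,\dd\leb\longrightarrow0.
\]
For large $i\in I(x)$, the left-hand side is therefore less than one, and
$S_i\subseteq U\cap O\cap G_n$. Hence $\leb(A\cap O\cap G_n)>0$, so the open
set $O\cap G_n$ meets $X$. This proves the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $(\lambda_p)$ be a cover of $\Fcal\cap U$ by $c$-adic cubes of diameter
less than $\eps_g$. We have to show that
$\sum_pg(|\lambda_p|)\geq\netm^g_\infty(U)$, and we may assume that the sum is
finite. Then $|\lambda_p|\to0$, because $g$ is positive and nondecreasing on
$(0,\eps_g)$. As $f={\rm O}(g)$ at zero, $\sum_pf(|\lambda_p|)$ is finite too.
By Proposition~\ref{cover}, the cubes cover almost all of $U$.

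Call a $c$-adic cube \emph{full} if its diameter is less than $\eps_g$ and
almost all its points lie in $\bigcup_p\lambda_p$. Every full cube is
contained in a maximal one, and the maximal ones are disjoint. They cover $U$,
since each point of this open set lies in a small $c$-adic cube contained in
$U$. Moreover, each $\lambda_p$ is full, so a maximal full cube $\lambda$
contains every $\lambda_p$ that meets it. As $g(r)/r^d$ is nonincreasing on
$(0,\eps_g)$, it follows that
\[
g(|\lambda|)=\frac{g(|\lambda|)}{|\lambda|^d}\,\leb(\lambda)
\leq\sum_{\lambda_p\subseteq\lambda}\frac{g(|\lambda|)}{|\lambda|^d}\,|\lambda_p|^d
\leq\sum_{\lambda_p\subseteq\lambda}g(|\lambda_p|).
\]
Summing over the maximal full cubes gives
$\netm^g_\infty(U)\leq\sum_pg(|\lambda_p|)$. Thus
$\netm^g_\infty(U)\leq\netm^g_\infty(\Fcal\cap U)$, and the reverse inequality
is trivial. Finally, $g\prec f$ implies $f={\rm O}(g)$ at zero, so the
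$G_\delta$-set $\Fcal$ satisfies Definition~\ref{defclass}.
\end{proof}

\end{document}
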